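\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Wtwo}{{\textstyle\bigwedge^{2}}}

\begin{document}
\title{\textbf{An elementary proof that Orlik--Solomon algebras determine
Tutte polynomials in rank at most three}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
For a simple matroid $\M$, write $T_{\M}(x,y)$ for the Tutte polynomial and
$\OS(\M)$ for the Orlik--Solomon algebra over $\C$. Confirming a conjecture of
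Falk, Luo, Wu and Lai showed that the ungraded algebra $\OS(\M)$ determines
$T_{\M}(x,y)$ when the rank is at most three. Their proof depends on the
description of resonance varieties by multinets, and hence on Vinberg's
classification of matrices. We give a short self-contained proof in which that
theory is replaced by the triangle inequality and one sum of squares.

\smallskip
\noindent{\bf Keywords:} matroid; Orlik--Solomon algebra; Tutte polynomial\\
\noindent{\bf AMS subject classifications:} 05B35; 52C35

\section{Introduction}

Our notation is close to that of \cite{CF,LWL}, and basic matroid terms are as
in \cite{Oxley}. Throughout, $\M$ and $\N$ are finite simple matroids. The
ground set of $\M$ is $[n]=\{1,\ldots,n\}$ and its rank is $r$. A flat of rank
two is called a \emph{line}. By simplicity, two distinct elements lie on
exactly one line. The Tutte polynomial is
\begin{equation}\label{eq:tutte}
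T_{\M}(x,y)=\sum_{A\subseteq[n]}(x-1)^{r-\rk(A)}(y-1)^{|A|-\rk(A)}.
\end{equation}

Write $\E=\bigoplus_p\E_p$ for the exterior algebra of $\E_1=\C^n$, with
standard generators $e_1,\ldots,e_n$. For $A\subseteq[n]$, let $e_A$ be the
product of the $e_i$, $i\in A$, in increasing order. Let $\partial$ be the
graded derivation of $\E$ with $\partial e_i=1$ for all $i$.

\begin{definition}
Let $\Im(\M)$ be the ideal of $\E$ generated by the elements $\partial e_C$,
where $C$ runs over the circuits of $\M$. The Orlik--Solomon algebra
\cite{OS} is $\OS(\M)=\E/\Im(\M)$.
\end{definition}

The generators $\partial e_C$ are homogeneous of degree $|C|-1\geq2$. Thus
$\OS(\M)=\bigoplus_p\OS_p(\M)$ is graded, with $\OS_0(\M)=\C$ and
$\OS_1(\M)=\C^n$. The phrase ``$\OS(\M)$ determines $T_{\M}$'' means that
$T_{\N}=T_{\M}$ whenever $\N$ is a simple matroid, of any rank, and $\OS(\N)$
is isomorphic to $\OS(\M)$ as an ungraded $\C$-algebra.

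The following conjecture dates from 1997.

\begin{conjecture}[Falk \cite{Falk}]\label{conj}
For simple matroids of rank three, the Orlik--Solomon algebra determines the
Tutte polynomial.
\end{conjecture}

Falk \cite{Falk} settled the case in which all nonlocal components of the first
resonance variety have dimension two, and Cordovil and Forge \cite{CF} settled
the case of matroids realizable over $\mathbb{R}$. Examples of Eschenbrenner
and Falk \cite{EF} show that the statement fails in higher rank. Luo, Wu and
Lai \cite{LWL} recently proved the full conjecture. Their main input is the
structure theorem for resonance components of Libgober and Yuzvinsky \cite{LY}
and Falk and Yuzvinsky \cite{FY}, which rests on Vinberg's classification. We
prove their theorem directly from the definitions.

\begin{theorem}[Luo, Wu and Lai \cite{LWL}]\label{thm:main}
If a simple matroid $\M$ has rank $r\leq3$, then $\OS(\M)$ determines
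$T_{\M}(x,y)$.
\end{theorem}

\begin{remark}\rm
Two ideas below come from earlier work. Filtering the quadratic relations by
the sizes of the lines is due to \cite{LWL}. The quadratic form in
Lemma~\ref{lem:key}, and its evaluation on a vector that is positive on one set
and negative on another, come from \cite[Proposition 2.2]{LY}; see also
\cite{Marco}. In those papers the vector is supplied by Vinberg's
classification, and the statement of Lemma~\ref{lem:key} can be deduced from
\cite[Sections 2 and 3]{LY}. What we add is that the vector can be written down
at once by taking absolute values, a device familiar from Perron--Frobenius
theory, and that this one lemma is enough. Resonance varieties, multinets and
the classification are then not needed. The references serve only as
attribution: no result from them is used, apart from the basic properties of
matroid closure.
\end{remark}

Section~\ref{sec:lemmas} contains five lemmas, of which the first three are
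standard facts included with proofs. Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main} by comparing dimensions.

\section{Preliminary lemmas}\label{sec:lemmas}

There is no restriction on the rank in this section. For distinct
$i_0,\ldots,i_p$, we have
\begin{equation}\label{eq:boundary}
\partial(e_{i_0}\wedge\cdots\wedge e_{i_p})
=(e_{i_1}-e_{i_0})\wedge\cdots\wedge(e_{i_p}-e_{i_0}).
\end{equation}
Indeed, the monomial on the left is $e_{i_0}$ times the right-hand side, and
$\partial$ kills each difference.

\begin{lemma}\label{lem:rank}
The largest $p$ with $\OS_p(\M)\neq0$ is $r$.
\end{lemma}

\begin{proof}
A set $A$ with $|A|>r$ contains a circuit $C$, and $e_C=e_i\wedge\partial e_C$
for $i\in C$. Hence $e_A\in\Im(\M)$, and $\OS_p(\M)=0$ for $p>r$.

Choose a basis $B=\{j_1,\ldots,j_r\}$ of $\M$, and let $h(i)$ be the least $k$
such that $i$ lies in the closure of $\{j_1,\ldots,j_k\}$. Let $\theta$ be the
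algebra endomorphism of $\E$ with $\theta(e_i)=e_{j_{h(i)}}$. Each element of a
circuit $C$ lies in the closure of the others, so the maximum of $h$ on $C$ is
attained at two elements $i_0,i_1$. By \eqref{eq:boundary},
$\theta(\partial e_C)=0$. Thus $\theta$ kills $\Im(\M)$. Since it fixes $e_B$,
we get $\OS_r(\M)\neq0$.
\end{proof}

Put $\Im_2(\M)=\Im(\M)\cap\E_2$. This is the kernel of the multiplication map
$\Wtwo\OS_1(\M)\to\OS_2(\M)$. The next lemma is the usual argument with powers
of the radical; a more general result is proved in \cite{BZ}.

\begin{lemma}\label{lem:graded}
Suppose that $\OS(\M)\cong\OS(\N)$ as ungraded $\C$-algebras. Then $\N$ has $n$
elements and rank $r$, and there is a linear isomorphism
$g\colon\OS_1(\M)\to\OS_1(\N)$ such that $\Wtwo g$ maps $\Im_2(\M)$ onto
$\Im_2(\N)$.
\end{lemma}

\begin{proof}
In either algebra, the nilpotent elements form the ideal
$J=\bigoplus_{q\geq1}\OS_q$. The algebra is generated in degree one, so
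$J^p=\bigoplus_{q\geq p}\OS_q$ and $J^p/J^{p+1}=\OS_p$. An algebra isomorphism
preserves $J$ and its powers. It therefore induces isomorphisms
$\OS_p(\M)\to\OS_p(\N)$ that are compatible with multiplication. Take $g$ to be
the one in degree one. The number of elements is $\dim\OS_1$, and the ranks
agree by Lemma~\ref{lem:rank}.
\end{proof}

For $v=\sum_iv_ie_i\in\C^n$ and $S\subseteq[n]$, put
\[
\rho_S(v)=\sum_{i\in S}v_ie_i,\qquad v(S)=\sum_{i\in S}v_i .
\]
For a line $X$, let $L_X=\{v\in\rho_X(\C^n):v(X)=0\}$, a space of dimension
$|X|-1$. Each pair of elements lies on one line, so $\E_2$ is the direct sum of
the spaces $\Wtwo\rho_X(\C^n)$ over all lines $X$. The \emph{$X$-component} of
$a\wedge b$ in this sum is $\rho_X(a)\wedge\rho_X(b)$. The following facts
are well known; compare \cite[Lemmas 3.1--3.3]{LY}.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[\rm(i)] $\Im_2(\M)=\bigoplus_X\Wtwo L_X$, where $X$ runs over the lines.
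\item[\rm(ii)] Let $a,b\in\C^n$ satisfy $a\wedge b\in\Im_2(\M)$, and let $S$ be
a line or $[n]$. If $\rho_S(a)$ and $\rho_S(b)$ are linearly independent, then
$a(S)=b(S)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The three-element circuits are the three-element subsets of lines. By
\eqref{eq:boundary}, $\Im_2(\M)$ is therefore spanned by the products
$(e_j-e_i)\wedge(e_k-e_i)$ with $i,j,k$ on a common line $X$. These span
$\Wtwo L_X$, because for fixed $i\in X$ the vectors $e_j-e_i$,
$j\in X\setminus\{i\}$, form a basis of $L_X$.

(ii) By (i), $\rho_S(a)\wedge\rho_S(b)$ lies in $\Im_2(\M)$, and $\partial$
vanishes on $\Im_2(\M)$. Applying $\partial$ gives
$a(S)\rho_S(b)-b(S)\rho_S(a)=0$.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:key}
Let $a,b\in\C^n$ satisfy $a\neq0$ and $a\wedge b\in\Im_2(\M)$. If $Z$ is a line
with $\rho_Z(a)=0$ and $b(Z)=0$, then $\rho_Z(b)=0$.
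\end{lemma}

\begin{proof}
Suppose that $\rho_Z(b)\neq0$, and set
\[
P=\{i:a_i\neq0\},\qquad Q=\{i:a_i=0,\ b_i\neq0\}.
\]
These sets are disjoint and nonempty, and $Z$ meets $Q$ but not $P$. Let $\X$
be the set of lines $X$ with $a(X)=b(X)=0$; then $Z\in\X$. If a set $S$ meets
both $P$ and $Q$, then $\rho_S(a)$ and $\rho_S(b)$ are linearly independent.
So Lemma~\ref{lem:local}(ii) shows that $a([n])=b([n])=0$ and that every line
meeting both $P$ and $Q$ belongs to $\X$.

For $i\in[n]$, let $t_i$ be the number of lines of $\X$ through $i$, and let
$R_i$ be the set of $j\neq i$ such that the line through $i$ and $j$ is not in
$\X$. The lines of $\X$ through $i$ cover each element outside $R_i\cup\{i\}$
exactly once and miss $R_i$. Hence every $v\in\C^n$ with $v([n])=0$ satisfies
\begin{equation}\label{eq:star}
\sum_{X\in\X,\ X\ni i}v(X)=(t_i-1)v_i-v(R_i).
\end{equation}
For $v=a$ and $v=b$ the left side is zero, so the triangle inequality gives
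\begin{equation}\label{eq:triangle}
(t_i-1)|a_i|\leq\sum_{j\in R_i}|a_j|,\qquad
(t_i-1)|b_i|\leq\sum_{j\in R_i}|b_j|.
\end{equation}

Rescale $a$ so that $\sum_{i\in P}|a_i|=\sum_{i\in Q}|b_i|$, and define
$u\in\mathbb{R}^n$ by
\[
u_i=|a_i|\quad(i\notin Q),\qquad u_i=-|b_i|\quad(i\notin P).
\]
Both formulas give $0$ outside $P\cup Q$, and $u([n])=0$. If $i\in P$, then
$R_i$ misses $Q$, and the first inequality in \eqref{eq:triangle} reads
$(t_i-1)u_i\leq u(R_i)$. If $i\in Q$, then $R_i$ misses $P$, and the second
reads $(t_i-1)u_i\geq u(R_i)$. As $u$ is positive on $P$, negative on $Q$ and
zero elsewhere, \eqref{eq:star} with $v=u$ yields
\[
\sum_{X\in\X}u(X)^2
=\sum_{i=1}^nu_i\sum_{X\in\X,\ X\ni i}u(X)
=\sum_{i=1}^nu_i\bigl((t_i-1)u_i-u(R_i)\bigr)\leq0 .
\]
Thus $u(Z)=0$. But $Z$ meets $Q$ and not $P$, so $u(Z)<0$, a contradiction.
\end{proof}

For $p\geq3$, let $c_p(\M)$ be the number of lines with $p$ elements, and put
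\[
G_p(\M)=\bigoplus_{|X|\geq p}\Wtwo L_X ,
\]
the sum being over lines. Since $\dim L_X=|X|-1$, we have
\begin{equation}\label{eq:count}
\dim G_p(\M)-\dim G_{p+1}(\M)=\binom{p-1}{2}c_p(\M).
\end{equation}
For resonance components, the next lemma is contained in
\cite[Lemma 2.8]{LWL}.

\begin{lemma}\label{lem:isotropic}
Let $p\geq3$, and let $W\subseteq\C^n$ be a subspace with $\dim W\geq p-1$ and
$\Wtwo W\subseteq\Im_2(\M)$. Then $\Wtwo W\subseteq G_p(\M)$.
\end{lemma}

\begin{proof}
Let $Z$ be a line with $|Z|\leq p-1$. By Lemma~\ref{lem:local}(i), it suffices
to show that the $Z$-component of $a\wedge b$ is zero for all $a,b\in W$, that
is, $\dim\rho_Z(W)\leq1$. Suppose otherwise. Then each nonzero vector of
$\rho_Z(W)$ is part of a linearly independent pair in $\rho_Z(W)$, so
$\rho_Z(W)\subseteq L_Z$ by Lemma~\ref{lem:local}(ii). Since
$\dim L_Z\leq p-2<\dim W$, some nonzero $a\in W$ has $\rho_Z(a)=0$. Now
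Lemma~\ref{lem:key} gives $\rho_Z(b)=0$ for every $b\in W$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
Suppose that $\OS(\M)\cong\OS(\N)$ as ungraded $\C$-algebras. By
Lemma~\ref{lem:graded}, both matroids have $n$ elements and rank $r$. Let $g$
be the map provided by that lemma.

Fix $p\geq3$, and let $X$ be a line of $\M$ with $|X|\geq p$. The space
$W=g(L_X)$ has dimension at least $p-1$, and
$\Wtwo W=(\Wtwo g)(\Wtwo L_X)\subseteq\Im_2(\N)$. Lemma~\ref{lem:isotropic},
applied to $\N$, gives $\Wtwo W\subseteq G_p(\N)$. Hence the injective map
$\Wtwo g$ sends $G_p(\M)$ into $G_p(\N)$. The same argument applies to
$g^{-1}$, so $\dim G_p(\M)=\dim G_p(\N)$. By \eqref{eq:count},
\begin{equation}\label{eq:equal}
c_p(\M)=c_p(\N)\qquad\text{for all }p\geq3.
\end{equation}

Now use $r\leq3$. In either matroid, a subset of size $k\leq2$ has rank $k$. A
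subset of size $k\geq3$ has rank two if it lies on a line, which is then
unique, and has rank three otherwise. So exactly $\sum_{p\geq k}\binom pk c_p$
of the $\binom nk$ subsets of size $k\geq3$ have rank two, and the rest have
rank three. By \eqref{eq:equal}, $\M$ and $\N$ have equally many subsets of
each size and rank. Therefore $T_{\M}=T_{\N}$ by \eqref{eq:tutte}.
\end{proof}

Conjecture~\ref{conj} is the case $r=3$. The bound on the rank was not used in
deriving \eqref{eq:equal}, so the proof also gives the following.

\begin{corollary}
Simple matroids of any rank with isomorphic Orlik--Solomon $\C$-algebras have
the same number of $p$-element lines for every $p\geq3$.
\end{corollary}

\section{Conclusion}

Apart from linear algebra and counting, Falk's conjecture needs only
Lemma~\ref{lem:key}, which follows from the triangle inequality and the
nonnegativity of real squares. Some use of the coefficient field is unavoidable
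in that lemma. In the Fano matroid over $\mathbb{F}_2$, let $a$ and $b$ be the
indicator vectors of the complements of two distinct lines $Z$ and $Z'$. Both
vectors sum to zero on every line, so $a\wedge b\in\Im_2$. Yet $\rho_Z(a)=0$
and $\rho_Z(b)\neq0$. The method therefore does not decide the analogue of
Theorem~\ref{thm:main} for coefficients of positive characteristic.

\end{document}
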